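# A complete list of Liénard-type equations integrable by nonlocal transformations to Painlevé–Gambier equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dissipative Liénard-type equations with arbitrary analytic coefficients. We find all equations of this family whose solutions become meromorphic after an autonomous generalized Sundman transformation. They are exactly the equations that can be mapped to an autonomous Painlevé–Gambier equation, of any of the eight types. Up to equivalence they form nine explicit families and a finite set obtained from five cubic Liénard equations. This replaces the sufficient criteria of Kudryashov and Sinelshchikov by a necessary and sufficient one. We give the general solution in every case and work out three examples.

## 1 Introduction

Oscillators with state-dependent damping and many travelling-wave problems lead to the Liénard-type equation
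$$y_{zz}+f(y)y_z^2+g(y)y_z+h(y)=0. \tag{1}$$
Here $f,g,h$ are analytic near some point and $gh\not\equiv0$. This family is preserved by the generalized Sundman transformations
$$w=F(y),\qquad d\zeta=G(y)\,dz,\qquad F_yG\neq0. \tag{2}$$

Kudryashov and Sinelshchikov proposed to integrate (1) by mapping it to an equation of the Painlevé–Gambier classification [1, 2]. They used equations of type I in [3, 4]. In [5] they obtained four integrability criteria from type III, leaving aside two equations of that type and the types II and IV–VIII. Further target equations have since been treated one at a time, for example in [6] and recently by Giné and Sinelshchikov [7].

Other approaches include the Liouvillian theory of polynomial Liénard equations [8] and the known solvable classes of Abel equations [9, 10]. Guillot [11] described the birational structure of planar vector fields with single-valued solutions, but that description does not say which equations (1) occur. As far as we know, it has remained open which equations (1) the method of [3–5] can reach.

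Here we answer this question. We allow every autonomous Painlevé–Gambier equation as a target, in canonical or non-canonical form. We also show that nothing more is gained from targets with arbitrary analytic coefficients whose solutions are meromorphic. The proof uses Painlevé's local conditions, but not the list of fifty equations. It also uses an exchange of variables which goes back to Gambier [2] and underlies the Abel–inverse–Abel class of Cheb-Terrab and Roche [10].

Section 2 contains the classification, its proof and a comparison with earlier criteria. Section 3 gives examples, and Section 4 concludes.

## 2 Main results

Primes denote $d/d\zeta$, and other derivatives are written as subscripts. Two equations are *equivalent* if a transformation (2) maps one to the other near a generic point. We put
$$\mathcal G=\int e^{\int f\,dy}g\,dy,\qquad \mathcal H=e^{\int f\,dy}\,\frac hg .$$
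The following is the classical normal form of the Abel equation (cf. [5, 9]).

**Proposition 1.** *Equation (1) is equivalent to an equation of the same form with coefficients $\tilde f,\tilde g,\tilde h$ if and only if, for some constants $\lambda\ne0$ and $\lambda_0$,*
$$h=\lambda^{-1}e^{-\int f\,dy}\,g\,\tilde{\mathcal H}(F),\qquad\text{where}\quad \tilde{\mathcal G}(F)=\lambda\mathcal G+\lambda_0 . \tag{3}$$
*The transformation is then (2) with $G=g/\tilde g(F)$.*

**Proof.** The substitution $Y=\mathcal G$, $d\tau=g\,dz$ turns (1) into $Y_{\tau\tau}+Y_\tau+\mathcal H=0$. Consider a transformation (2) between two equations in this form. The absence of $Y_\tau^2$ forces $F_Y/G$ to be a constant $\lambda$. The damping term then forces $G=1$, and the last term gives $\tilde{\mathcal H}=\lambda\mathcal H$. ∎

Each target equation thus gives one explicit integrability criterion (3). From now on we drop the tildes and write the targets as
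$$w''+f(w)w'^2+g(w)w'+h(w)=0. \tag{4}$$

We need three groups of targets. The first is the following table, in which $D=aw+c/w$.

| | $f$ | $g$ | $h$ |
|---|---|---|---|
| T1 | $0$ | $1$ | $\gamma w+\delta$ |
| T2 | $0$ | $m+3$ | $2(m+1)w-w^m,\quad m=2,3,5$ |
| T3 | $0$ | $3w$ | $w^3+\gamma w+\delta$ |
| T4 | $0$ | $2w+\beta$ | $\beta w^2+\delta$ |
| T5 | $-\frac{1-\nu}{w}$ | $\frac{(1-2\nu)c}{w}-\beta-(1+2\nu)aw$ | $w(\nu D^2+\beta D-\gamma)$ |
| T6 | $-\frac3{4w}$ | $\frac32w$ | $\frac14w^3-\gamma w-2\delta,\quad\delta\ne0$ |
| T7 | $-\frac1w$ | $\beta+\frac cw$ | $w^2+2\beta^2w-\beta c$ |
| T8 | $-\frac1w$ | $\beta\left(1-\frac\mu w\right)$ | $(\beta^2-w^2)(w+\mu)$ |
| T9 | $-\frac1w-\frac1{2(w+1)}$ | $-\frac kw$ | $\frac12(w+1)(k^2-\theta^2w^2)$ |

The parameters are arbitrary complex numbers, except in T5. There either $\nu=0$, or $\nu=1/n$ with an integer $n\ge2$. If $\nu=1/n$ and $c\neq0$, we require that for some integer $j$ with $1\le j\le n/2$
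$$j^2(n-j)^2\beta^2=(n-2j)^2\Big(\frac{j(n-j)}{n}\gamma-ac\Big). \tag{5}$$

The second group consists of five equations, which we call *seeds*:
$$x''+3x'+2x-2x^3=0, \tag{6}$$
$$x''+xx'-x^3+\gamma x=0,\qquad\gamma=0,1, \tag{7}$$
$$x''+(x+5)x'-x(x^2+5x\pm6)=0. \tag{8}$$

The third group is derived from the seeds. Take an equation $x''+p(x)x'+q(x)=0$ with $p=p_1x+p_0$ and $q=q_3x^3+\dots+q_0$. Let $c$ be a root of $2c^2+p_1c+q_3=0$, and let $e$, $\hat e$ be roots of $q$. Define a new variable $w$ by $x'=X(x,w)$, where $X$ is one of the following pencils of parabolas:

- (i) $X=cx^2+c_1x+w$, with $(3c+p_1)c_1+p_0c+q_2=0$;
- (ii) $X=(x-e)(cx+w)$;
- (iii) $X=w(x-e)(x-\hat e)$ with $e\ne\hat e$, or $X=\mu(x-e)+w(x-e)^2$ with $\mu^2+p(e)\mu+q_x(e)=0$.

In each case
$$w'=-\frac{XX_x+pX+q}{X_w}=A(w)+xB(w)$$
with polynomials $A,B$. Write $X=X_0+X_1x+X_2x^2$ and eliminate $x$. We obtain (4) with
$$f=-\frac{B_w+X_2}{B},\quad g=\frac{A(B_w+2X_2)}{B}-A_w-X_1,\quad h=AX_1-BX_0-\frac{A^2X_2}{B}. \tag{9}$$
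We call this equation a *descendant* of its *parent* $x''+px'+q=0$. Each seed has at most 17 descendants.

An equation has the *Painlevé property* if all its solutions are single-valued.

**Theorem 1.** *For equation (1) the following statements are equivalent.*

*(a) After some transformation (2), every solution $w(\zeta)$ extends to a meromorphic function on $\mathbb C$.*

*(b) Equation (1) is equivalent to an autonomous Painlevé–Gambier equation, that is, to an equation (4) with rational coefficients and the Painlevé property.*

*(c) Criterion (3) holds for one of the equations T1–T9, for a seed, or for a descendant of a seed.*

Proposition 2 below gives (c) ⇒ (a), and Proposition 3 gives (a) ⇒ (b). We then prove (b) ⇒ (c).

**Proposition 2.** *All solutions of the equations in (c) are meromorphic; for T2 with $m=5$ this refers to $w^2$. Equation T5 with $\nu=1/n$ and $c\ne0$ has the Painlevé property only if (5) holds.*

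**Proof.** Equation T1 is linear.

For T2 we have $w=e^{-2\zeta}S(T)$, where $T=e^{-(m-1)\zeta}$ and $(m-1)^2S_{TT}=S^m$. The function $S$ for $m=2,3$, and $S^2$ for $m=5$, is elliptic or a degenerate elliptic function.

For T3 and T4 put $w=\psi'/\psi$. In T3 we get $\psi'''+\gamma\psi'+\delta\psi=0$. In T4 we get $\psi''=E\psi$ with $E'+\beta E+\delta=0$.

For T6, the function $v=(w'+w^2)/(2w)$ solves T3 with $(\gamma,\delta)$ replaced by $(-\gamma,-\delta)$. Then $w=2\delta/(2v'+v^2-\gamma)$.

For T7, the function $v=(c-w'-\beta w)/(2w)$ solves T4 with $(\beta,\delta)$ replaced by $(2\beta,-(\beta^3+c)/2)$. Then $w=2v'+2\beta v-\beta^2$.

Seed (6) is a rescaling of T2 with $m=3$. Seeds (7) and (8) have the form
$$x''+(x-\alpha)x'-x^3+\alpha x^2+\beta x=0. \tag{10}$$
The function $\xi=x'+x^2-\alpha x-\beta$ satisfies
$$\xi'=x\xi,\qquad \xi''=\alpha\xi'+\beta\xi+\xi^2. \tag{11}$$
For (7) this is the Weierstrass equation. For (8) it is T2 with $m=2$, up to a shift. So $x=\xi'/\xi$ is meromorphic, unless $\xi\equiv0$. In that case $x$ solves a Riccati equation with constant coefficients and is again meromorphic.

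If $w$ is a nonconstant solution of a descendant, then $x=(w'-A)/B$ solves the parent. Either $w$ is recovered rationally from $x'=X(x,w)$, or $x$ is constant and $w$ solves a Riccati equation with constant coefficients. Hence descendants inherit meromorphy.

This also covers T8 and T9. They are descendants of the following shifted form of T4:
$$(x'+x^2+\theta x)'+k(x'+x^2+\theta x)=0. \tag{12}$$
For T8 take $X=x(w-\beta)$, $k=2\beta$ and $\theta=\beta+\mu$. For T9 take $X=wx(x+\theta)$.

Finally, T5 is the Gambier system
$$w'=aw^2+xw+c,\qquad x'=-\nu x^2+\beta x+\gamma. \tag{13}$$
If $\nu=0$, then $x$ is entire and $w$ is meromorphic. If $\nu=1/n$, then $x=n\psi'/\psi$ with $\psi''=\beta\psi'+\gamma\psi/n$. For $c=0$ we get $1/w=\psi^{-n}(C-a\int\psi^n d\zeta)$.

For $c\ne0$ we get $w=c\chi/\chi'$, where
$$\chi''+x\chi'+ac\chi=0 .$$
The singular points of this equation are the zeros of $\psi$. They are translates of one another, and the exponents there are $0$ and $1-n$. If no logarithm occurs, $w$ is meromorphic. Otherwise the general $w$ is branched.

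Suppose $\omega^2=\beta^2/4+\gamma/n\ne0$, and take $x=n(\beta/2+\omega\coth\omega\zeta)$. The equation for $\chi$ becomes
$$e^{2\omega\zeta}P_+(d/d\zeta)\chi=P_-(d/d\zeta)\chi,\qquad P_\pm(\mu)=\mu^2+n(\beta/2\pm\omega)\mu+ac .$$
Let $\mu_0$ be a root of $P_-$, and let $\mu_1,\mu_2$ be the roots of $P_+$. In the variable $1-e^{2\omega\zeta}$, the function $e^{-\mu_0\zeta}\chi$ satisfies the hypergeometric equation with upper parameters $(\mu_0-\mu_{1,2})/(2\omega)$ and lower parameter $n$.

There is no logarithm exactly when an upper parameter lies in $\{1,\dots,n-1\}$ [12, §15.10]. This means that $P_+(\mu)$ and $P_-(\mu+2\omega j)$ have a common root for some such $j$; changing the root $\mu_0$ replaces $j$ by $n-j$. Eliminating $\mu$ gives (5).

The coefficient of the logarithm is a polynomial of weight $n-1$ in $\beta,\gamma,ac$, which have weights $1,2,2$. The weights of the distinct irreducible factors in (5) also add up to $n-1$. So this coefficient is a nonzero multiple of their product, and (5) is the exact condition for $\omega=0$ too. ∎

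**Proposition 3.** *Let the coefficients of (4) be holomorphic in a disc $N$. Suppose that every solution with initial value in $N$ extends meromorphically to $\mathbb C$. Then a substitution $w=\Phi(x)$ gives an equation with rational coefficients, all of whose solutions are meromorphic.*

**Proof.** We use three classical theorems.

- *Rothstein* [13]. Let $W(\zeta,u)$ be holomorphic in a bidisc $\Delta_0\times\Delta$. If each $W(\cdot,u)$ extends meromorphically to $\mathbb C$, then $W$ extends meromorphically to $\mathbb C\times\Delta$.
- *Steinmetz* [14]. Let $x$ be entire and nonconstant, and let $F_i\not\equiv0$ and $M_i$ be meromorphic, with the $M_i$ not all zero. Assume that the Nevanlinna characteristics satisfy $T(r,M_i)=O(T(r,x))$ outside a set of finite measure. If $\sum F_i(x)M_i=0$, then $\sum P_i(x)M_i=0$ for some polynomials $P_i$, not all zero. The growth condition holds for monomials in $x'$ and $x''$.
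- *Painlevé* [1, Ch. XIII]. Solutions of a rational equation $u_x=\mathcal R(x,u)$ have only algebraic singularities outside a fixed finite set.

Let $W(\zeta,u)$ be the solution with initial data $(w_0,u)$, where $w_0\in N$ and $u$ lies in a small disc $\Delta\not\ni0$. By Rothstein's theorem, $W$ is meromorphic in $\mathbb C\times\Delta$. Near $\zeta=0$ the functions $W,W'$ are coordinates, since their Jacobian at $\zeta=0$ equals $u$. The derivative with respect to $W'$ at fixed $W$ is therefore a meromorphic vector field on $\mathbb C\times\Delta$. Applying it once and twice to (4), we see that $f(W),g(W),h(W)$ extend meromorphically. So along each of these solutions, $w,f,g,h$ are meromorphic functions of $\zeta\in\mathbb C$.

Let $\Sigma$ be the Riemann surface of the complete analytic continuation of the curve $w\mapsto(w,f,g,h)$ in $(\mathbb P^1)^4$, with algebraic branch points included. Each of our solutions lifts to a nonconstant holomorphic map $\mathbb C\to\Sigma$. The universal cover of $\Sigma$ is therefore the sphere or the plane. Let $x$ be its coordinate, so that $w=\Phi(x)$. The equation for $x$ has meromorphic coefficients, which we again call $f,g,h$. On the sphere they are rational.

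On the plane, the lifted solutions $x(\zeta)$ are entire. Steinmetz's theorem gives a nontrivial relation $P_0x''+P_1x'^2+P_2x'+P_3=0$ with polynomials $P_i(x)$. Hence
$$(P_1-P_0f)x'^2+(P_2-P_0g)x'+(P_3-P_0h)=0 .$$
If all three coefficients vanish, then $f,g,h$ are rational. Otherwise a second use of the theorem shows that $x'=u(x)$ with $u$ algebraic. Suppose this happens for three solutions with the same initial value and different velocities. Then the Vandermonde system $fu_i^2+gu_i+h=-u_i(u_i)_x$ shows that $f,g,h$ are algebraic, and so again rational.

Finally, take any nonconstant solution of the rational equation. Its velocity $u(x)$ solves a rational first-order equation. By Painlevé's theorem we can continue $u$, along a path on which $u\ne0,\infty$, into the disc lying over $N$. The solution thus continues to one already known to be meromorphic. ∎

We now recall Painlevé's necessary conditions [1, Ch. XIV], [15]. Let (4) have rational coefficients and the Painlevé property. Under changes of $w$, the coefficient $g$ behaves as a function and $h$ as a vector field. Call a point of the sphere *special* if $f$ has a pole there once the point is moved to $w=0$.

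At all other points $g$ and $h$ are holomorphic. At a special point,
$$f=-\frac\kappa w+f_0+\dots,\quad g=\frac{g_{-1}}w+g_0+\dots,\quad h=\frac{h_{-1}}w+h_0+\dots,\qquad\kappa=1-\frac1n .$$
The *index* $n$ is $\infty$ or an integer other than $0$ and $1$. Since $\sum\kappa=2$, the possible sets of indices are
$$(-1),\ (\infty,\infty),\ (n,-n),\ (2,2,\infty),\ (3,3,3),\ (2,4,4),\ (2,3,6),\ (2,2,2,2).$$
These are the types I–VIII.

The trajectories $w'=u(w)$ satisfy
$$\rho[u]:=uu_w+fu^2+gu+h=0 .$$
A branch $u=c+\dots$ at a special point has $\kappa c^2=g_{-1}c+h_{-1}$. If $c\ne0$, its *resonance* is $r=\kappa(1-\hat c/c)$, where $\hat c$ is the other root. Adding $\epsilon w^j$ to $u$ changes $w\rho$ by $c(j-r)\epsilon w^j+O(w^{j+1})$.

The Painlevé test requires that $r$ be a nonzero integer and that the formal series $u=c+\dots$ exist. For $r=1$ the second requirement reads
$$f_0c^2+g_0c+h_0=0. \tag{14}$$
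If $g_{-1}=h_{-1}=0\ne h_0$, the same requirements apply to the series $u=cw^{1/2}+\dots$, whose resonance is $4\kappa-2$.

At $w=\infty$ the branches are $u=cw^2+\dots$, with $\kappa c^2+g_1c+h_3=0$. Throughout, $g_j$ and $h_j$ are the coefficients of $w^j$ at the point under discussion.

**Lemma 1.** *Every special point is of one of the following kinds.*

- *Kind R: $g_{-1}=h_{-1}=h_0=0$, with any index.*
- *Kind E: $g_{-1}=h_{-1}=0\neq h_0$, with index $4,\infty,-4,-2$ or $-1$.*
- *$h_{-1}=0\ne g_{-1}$, with a single resonance: $1$ for index $\infty$, or $2$ for index $-1$.*
- *$h_{-1}\ne0$, with resonances $(1,n-1)$ for finite $n$, or with one of the following pairs.*

| index | $\infty$ | $-1$ | $-2$ | $-3$ | $-5$ |
|---|---|---|---|---|---|
| resonances | $(2,2)$ | $(3,6),(4,4)$ | $(2,6),(3,3)$ | $(2,4)$ | $(2,3)$ |

*The function $g$ has no pole at points of kinds R and E, nor at points with equal resonances. It vanishes at points of index $2$ that are not of kind R, and at points of index $4$ and kind E.*

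**Proof.** In the second case $2-4/n$ must be a nonzero integer. In the third case $r=\kappa$. In the fourth case $1/r+1/\hat r=n/(n-1)$, and the listed pairs are all the integer solutions.

Equal resonances mean $\hat c=-c$, that is, $g_{-1}=0$. For $n=2$ the resonances are $(1,1)$, so (14) holds for both signs of $c$ and $g_0=0$. For kind E with $n=4$, the coefficient of $w^{1/2}$ in $\rho$ is $g_0c$. ∎

Call a special point *simple* if it is of kind R or has a branch with $r=1$. Its *marked value* is $0$ in the first case and the value $c$ of such a branch in the second. Let $U(w)$ be a polynomial of degree at most two. By (14), if $U$ takes the marked value at a finite simple point, then $\rho[U]$ vanishes there. If $\infty$ is simple and the coefficient of $w^2$ in $U$ is the marked value, then $\rho[U]=O(w)$.

**Proof of Theorem 1.** It remains to prove (b) ⇒ (c). We freely use Möbius changes of $w$ and rescalings of $\zeta$.

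*Step 1: constant $g$, all indices finite.* Take $g=1$. By Lemma 1, all points of positive index are of kind R. With three or more special points, $h$ would be a holomorphic vector field with three zeros, hence zero. So the type is I or III.

Put the point of index $-n$ at $\infty$ and, for type III, the other point at $0$. Setting $w=s^n$ gives $s''+s'+q(s)=0$ with a polynomial $q$. If $\infty$ is of kind R, then $q$ is linear and we have T1. Otherwise Lemma 1 shows that $q$ has degree 2 or 3, or is odd of degree 5.

The equation $vv_s+v+q=0$ must then have a formal solution at $\infty$ for both signs of its leading coefficient $c$. Since $v=-(v^2/2+\int q\,ds)_s$, this solution has no term $s^{-1}$.

- For degree 2, shift $s$ so that $q_1=6/25$. Then $v=cs^{3/2}-\frac25s-\frac{q_0}cs^{-1/2}+\frac{8q_0}{5c^2}s^{-1}+\dots$, so $q_0=0$.
- For degree 3, shift $s$ so that $q_2=0$. Then $v=cs^2-\frac13s+v_0+\dots$, with $2cv_0+q_1=\frac29$ and $\frac23v_0+q_0=0$. Using both signs of $c$ gives $q_0=0$ and $q_1=\frac29$.
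- For degree 5, $v=cs^3+v_1s+\dots$, with $4cv_1+c+q_3=0$ and $v_1^2+v_1+q_1=0$. Using both signs gives $q_3=0$ and $q_1=\frac3{16}$.

These are the equations T2.

*Step 2: type I, nonconstant $g$.* Here $f=0$, $\deg g=1$ and $\deg h\le3$.

If $\infty$ has resonance 1, normalize $g=3w$ and $h_3=1$. The series exists only if $h_2=0$, which gives T3.

If $\infty$ has the single resonance 2, take $g=2w+\beta$ and shift $w$ so that $u=-w^2+O(1)$. The terms $w^2$ and $w$ of $\rho$ give $h_2=\beta$ and $h_1=0$. This is T4.

If the resonances are $(3,6)$, take $g_1=1$ and $h_3=-1$. Let $U=-w^2+\dots$ be the polynomial part of the branch with $r=3$. Then $\rho[U]$ is a polynomial which is $O(1/w)$, so it is zero. After a shift that makes $U_w+g=-w$, the equation is (10). Its companion (11) also has the Painlevé property. By Step 1, $\alpha=0$ or $25\beta=\pm6\alpha^2$. This gives (7) and (8).

Steps 1 and 2 also show the following. *If an equation with $f=0$ has the Painlevé property and a branch $u=cw^2+\dots$ with resonance 3, 4 or 6, then it is a seed up to affine changes of variables, or $g\equiv0$.*

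*Step 3: two special points, both simple.* Put them at $0$ and $\infty$, with the positive or infinite index $1/\nu$ at $0$. Let $c$ and $a$ be the marked values. For every constant $x$, the polynomial $\rho[aw^2+xw+c]$ vanishes at $0$ and is $O(w)$. It therefore equals $w(\nu x^2-\beta x-\gamma)$ for some $\beta,\gamma$. This is the system (13), and Proposition 2 gives the restrictions in T5.

*Step 4: types II and IV.* For type II we have $f=-1/w$, and by Step 3 we may assume that $\infty$ is not simple. Then $g=g_0+g_{-1}/w$, and $v=u/w$ satisfies $wvv_w+gv+h/w=0$.

For kind E we find $v=cw^{1/2}-2g_0+\dots$, and the constant term gives $h_1=2g_0^2$.

For resonances $(2,2)$ we find $v=cw+v_0+\dots$, where
$$c^2=-h_3,\qquad cv_0+g_0c+h_2=0,\qquad g_0v_0+g_{-1}c+h_1=0.$$
Using both signs of $c$ gives $h_1=g_0^2$ and $g_0h_2=-g_{-1}h_3$.

Suppose that $0$ is not simple either. Then $g=g_0\neq0$, and the same calculation after $w\to1/w$ gives $h_1=-g_0^2$ or $h_1=-2g_0^2$. This is a contradiction. So $0$ is simple, which means $h_{-1}=0$ and $h_0=-g_0g_{-1}$. Rescaling $w$ gives T7 or T8.

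For type IV, suppose first that both points of index 2 are of kind R. On the double cover branched at these points we get a rational equation of type II. It satisfies the same formal conditions, and only those were used for type II. So we again obtain T5 with $\nu=0$, T7 or T8.

Otherwise take $f$ as in T9, with $\infty$ not of kind R. By Lemma 1, $g=-k/w$. Consequently $0$ has the single resonance 1 and $-1$ is of kind R. Thus $h$ is a cubic polynomial with $h(-1)=0$. Condition (14) gives $h_0=k^2/2$ at $0$ and $h_2=h_3$ at $\infty$. This is T9.

From now on all indices are finite and $g$ is nonconstant. This excludes type VIII, where $g$ has no poles.

*Step 5: the remaining equations of type III.* Since $g$ has a pole, Lemma 1 leaves three possibilities. We put the positive index $n$ at $0$.

- (A) The point $0$ is of kind E with $n=4$, and $\infty$ is simple.
- (B) The point $0$ is simple with $n=4$, and $\infty$ is of kind E.
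- (C) The point $0$ is simple with $n=2,3$ or $5$, and $\infty$ has a branch with $r=2$.

In case (A), $g$ vanishes at $0$, so we may take $g=\frac32w$. Resonance 1 at $\infty$ gives $h_3=\frac14$ and $h_2=0$. This is T6.

*Step 6: exchange of variables.* We treat (B) and (C) together with a further case:

- (D) The type is VI or VII, and all three points are simple. The point of index 2 is at $\infty$, and the others are at $0$ and $1$.

Define $x$ by $w'=A(w)+xB(w)$, as follows.

- In (B), $A=c$ and $B=w$, where $c$ is the marked value at $0$.
- In (C), $A=aw^2+c$ and $B=w$, where $a$ is the leading coefficient of the branch with $r=2$.
- In (D), $B=w(w-1)$, and $A$ is the linear function taking the marked values at $0$ and $1$.

In each case $\rho[A+xB]$ is a polynomial in $w$ which is divisible by $B$ and has degree at most $\deg B+1$. Therefore
$$x'=-\rho[A+xB]/B=U(x)+wV(x),\qquad\deg U\le2 .$$
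The top coefficient of $\rho$ gives $V=-h_2\ne0$ in (B), $V_x=-(r-1)a=-a$ in (C), and $V=-x^2/2-h_3$ in (D).

Now eliminate $w$. Let $A_2,B_2$ be the coefficients of $w^2$ in $A,B$. The coefficient of $x'^2$ in $x''$ is $(V_x+A_2+xB_2)/V$, which vanishes in all three cases. So $x''+p(x)x'+q(x)=0$. This equation has the Painlevé property, because $x$ is rational in $w,w'$ and $w$ is rational in $x,x'$. Hence $p$ and $q$ are polynomials of degrees at most 1 and 3.

With $X=U+wV$ we have the identity
$$XX_x+pX+q=-V(A+xB).$$
At a root $e$ of $V$, comparing powers of $w$ gives $U(e)=q(e)=0$. At a double root we use the $x$-derivative of the identity as well, and find in addition that $\mu=U_x(e)$ satisfies the equation in (iii). If $\deg V<2$, comparing the top powers of $x$ gives the conditions on $c$ and $c_1$. So after an affine change of $w$, the pencil $X$ is of the form (i), (ii) or (iii), in cases (B), (C), (D) respectively.

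Let $w_0$ be a zero of $B$, with index $n$, and put $c=X_2(w_0)$. By (9), $1/n=-c/B_w(w_0)$. For the three forms of $X$, the number $-B_w(w_0)$ equals $2c+p_1$, $3c+p_1$ and $4c+p_1$. The branch $x'=cx^2+\dots$ of the parent has resonance $4+p_1/c$, which therefore equals $n+2$, $n+1$ and $n$ respectively. In all our cases this is 3, 4 or 6. By Step 2, the parent is a seed or has $p\equiv0$.

Suppose $p\equiv0$. The resonance is then 4, so the pencil is (ii) or (iii). Normalize $q_3=-2$ and apply (9).

- For (ii) with $e=0$ and $c=1$, we have $A=-w^2-q_1$, $B=-3w-q_2$ and $h=Ag$. This gives $\mathcal H=-2\mathcal G$, which is T1.
- For the second form of (iii) with $e=0$, we have $A=-3\mu w-q_2$, $B=2-2w^2$ and $h=Ag/2$. This gives $\mathcal H=-\frac34\mathcal G$, again T1.
- For the first form of (iii), take $q=2(1-x^2)(x-k)$ and $e,\hat e=\pm1$. Then $A=-2k$ and $B=2-2w^2$. With $Z=w^2-1$ we get $\mathcal G=\frac{4k}3Z^{-3/4}$ and $\mathcal H=(Z^2/k-k)Z^{-3/4}$.

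In the last case
$$\mathcal H=-\tfrac34\mathcal G+K\mathcal G^{-5/3},\qquad K\ne0. \tag{15}$$
Relation (15) also holds for the descendant of (7) with $\gamma=1$ and $X=x(w-x)$. That descendant has $f=-1/(2w)$, $g=w$ and $h=(1-w^4)/(2w)$. Since $K$ can be rescaled, the two equations are equivalent by Proposition 1.

*Step 7: the remaining equations of types V–VII.* All special points of type VII are simple, so Step 6 covers that type.

For type VI it remains to consider a point of kind E, which we put at $0$. Then $g$ has exactly one pole, at the other point of index 4, and exactly one zero, at $0$. So the point of index 2 is of kind R. We may take
$$f=-\frac3{4w}-\frac1{2(w-1)},\qquad g=3w,$$
with a cubic $h$ such that $h(1)=0$.

The resonances $(1,3)$ at $\infty$ give $h_3=-9$, with branches $c=-6$ and $c=2$. The first branch requires $h_2=18$. The second is $u=2w^2-4w-1-h_1/2+\dots$, and it requires $h_0=2h_1+6$. Hence $h=(w-1)(4+9w-9w^2)$. This is the equation for $w=1/(1-v^2)$, where $v$ solves the descendant of (6) defined by $x'=v(x^2-1)$.

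For type V we have $f=-2\Pi_w/(3\Pi)$ with $\Pi=w^3-1$, and all three points are simple. Let $U$ be the polynomial of degree at most two taking the marked values. The holomorphic vector field $\rho[U]$ has three zeros, so it vanishes. Thus $h=-U(g+\Theta)$, where $\Theta=U_w+fU$.

At a root $a$ of $\Pi$, the residues of $g$ and $\Theta$ are $\frac13U(a)$ and $-\frac23U(a)$. Hence $g=\lambda-\Theta/2$ for a constant $\lambda$. If $\lambda=0$, then $\mathcal H=Ue^{\int f\,dw}=-2\mathcal G$, which is T1.

Let $\lambda\ne0$. If $U(a)\ne0$, the second branch at $a$ is $u=-U/2+\epsilon$, where
$$\epsilon\epsilon_w+f\epsilon^2-\tfrac12U\epsilon_w+\Big(\lambda-U_w+\frac{U\Pi_w}{\Pi}\Big)\epsilon=\tfrac32\lambda U .$$
The lowest order gives $\epsilon=3\lambda(w-a)+\dots$. The next order gives
$$U_w-\frac{U\,\Pi_{ww}}{2\Pi_w}=2\lambda\quad\text{at }w=a. \tag{16}$$
The left-hand sides at the three roots sum to zero. So (16) cannot hold at all three, and one point is of kind R.

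Move that point to $\infty$, so that $\Pi=w^2-1$ and $U=U_0+U_1w\not\equiv0$. The conditions become
$$(U_0\pm U_1)(U_1\mp U_0-4\lambda)=0,$$
and they force $U=4\lambda w$. The equation is then invariant under $w\to-w$. The function $w^2$ satisfies an equation of type VII with the Painlevé property, which is covered by Step 6. This completes the proof. ∎

The necessity part of Theorem 1 also gives negative results.

**Corollary 1.** *Let $P$ be a polynomial of degree $m\ge2$. The equation $y_{zz}+y_z+P(y)=0$ has property (a) if and only if $m\in\{2,3,5\}$ and, for some constants $y_0$ and $K\neq0$,*
$$P=\frac{2(m+1)}{(m+3)^2}(y-y_0)+K(y-y_0)^m .$$

**Proof.** These equations are equivalent to T2. Conversely, for a target as in (b), $\mathcal H$ must be a polynomial of degree $m$ in $\mathcal G$. At a pole of $g$ we have $\mathcal G\sim\text{const}\cdot w^{-\kappa}$ and $\mathcal H=O(w^{-\kappa})$, which is impossible for $m\geq 2$. So $g$ is constant. For types II and IV this makes $\mathcal H$ periodic in $\mathcal G$, which is also impossible. Step 1 then gives T2. ∎

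We now compare Theorem 1 with earlier work. The four criteria of [5] appear as follows.

- The first is T2 with $m=5$.
- The second is T6.
- The third is T5 with $a=\beta=0$ and $\nu=1/n$, after $w\to1/w$ if $n<0$.
- The fourth is the single descendant (15).

For odd $n\ge3$ and $\gamma\ne0$, the target of the third criterion violates (5), so it has logarithmic branch points. It is still solvable, because (13) reduces to linear equations for every $\nu$. The same reduction defines the Abel–inverse–Riccati class of [10].

The targets of [3, 4] fall within the type I equations and T5. Those of [7] are cases of T4 and T7. Several other members of the list correspond to Abel equations tabulated in [9], and we do not claim that each is new as a solvable equation. The new results are the completeness of the list, the criteria it gives for the types not treated before, and the equivalence of (a) and (b).

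## 3 Examples

*Example 1. Type IV.* In T9 take $k=2$, $\theta=2\mu$, $w=-1/\cos^2y$ and $\zeta=z$. We obtain a pendulum-like equation with position-dependent damping:
$$y_{zz}+2\cos^2y\;y_z+\sin y\cos y-\mu^2\frac{\sin y}{\cos^3y}=0 .$$
Let $t=C_1e^{-z}$, and let $Z_\mu=J_\mu+C_2Y_\mu$ be a combination of Bessel functions. Equation (12) gives $x'+x^2+2\mu x=-t^2$, so $x=-tZ_{\mu-1}(t)/Z_\mu(t)$. The general solution is
$$\tan^2y=-\frac{Z_\mu(t)^2}{Z_{\mu-1}(t)\,Z_{\mu+1}(t)} .$$

*Example 2. A descendant of seed (6).* Take the pencil $X=x(x+w)$, and put $w=y^3-1$ and $\zeta=3z$. Formula (9) leads to the polynomial Liénard equation
$$y_{zz}+(2y^3+5)\,y_z-2y(y^3+1)(y^3-2)=0 .$$
Let $S(T)$ be the general solution of $S_{TT}=2S^3$, which is a Jacobi elliptic function. The general solution is
$$y^3=-T\,\frac{S_T+S^2}{S},\qquad T=e^{-3z}.$$

*Example 3. Type V.* The transformation $w=y$, $d\zeta=3(y^2-1)\,dz$ maps
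$$y_{zz}-\frac{10y}{3(y^2-1)}y_z^2+(5y^2+3)\,y_z-12y(y^2-1)(y^2-9)=0$$
to the equation of Step 7 with $\lambda=1$ and $U=4w$. That equation is equivalent to the system
$$w'=4w+(w^2-1)\eta,\qquad \eta'=-\eta\left(3+\tfrac23w\eta\right).$$
Let $T=e^{-\zeta}$, and let $\wp=\wp(T+C_1;0,-C_2^2)$ be the Weierstrass function. Direct substitution, with $\eta=-3C_2T/(2\wp)$, gives the general solution
$$y=\frac1{C_2}\Big(\wp_T+\frac{2\wp}{T}\Big),\qquad z=\int\frac{d\zeta}{3(y^2-1)} .$$

## 4 Conclusion

We have determined all dissipative Liénard-type equations that the transformations (2) reduce to equations with meromorphic solutions. They coincide with the equations reducible to autonomous Painlevé–Gambier equations. Up to equivalence they are the families T1–T9, five seeds and finitely many descendants. Their general solutions are expressed, up to the quadrature for $z$, through elementary, elliptic and confluent hypergeometric functions. No other autonomous Painlevé–Gambier target can give a further criterion.

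We have not removed all coincidences among the entries of the list. The theorem does not cover transformations that depend on $z$ or $y_z$. Nor does it exclude closed-form solutions that remain branched after every transformation (2).
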